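\documentclass[reprint,aps,pra,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\begin{document}

\title{Rabi-induced multicomponent quantum droplets without an attractive channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Rabi coupling can bind a Bose mixture into a droplet when all of its scattering lengths are positive, for any number of components and any prescribed composition of the coupled states. The existing three-component scheme needs one strongly attractive channel and has reached a density ratio $n_3/n_2\approx0.1$. Here the binding comes from a dimer that the field lifts above the two-atom threshold. For three components we obtain the droplet threshold in closed form on both sides of an interspecies Feshbach resonance, and we give Na-Rb parameters with positive scattering lengths and $n_3/n_2$ up to $12$. These results follow from the low-density expansion. For a hard-sphere model we also prove self-binding, saturation and the prescribed composition directly from the many-body Hamiltonian. Finally, we solve the scheme with one attractive channel in the weak-binding limit. Its largest third-component fraction jumps by a factor of four at a critical detuning, beyond which it reaches the mean-field upper bound.
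\end{abstract}
\maketitle

\section{Introduction}

A Bose mixture that would collapse in mean-field theory can be held at a finite density by the Lee-Huang-Yang (LHY) energy~\cite{Petrov}. Such quantum droplets have been observed in homonuclear and heteronuclear binary mixtures~\cite{Cabrera,Semeghini,DErrico,Guo1}. Droplets with more components have been studied in three dimensions~\cite{Ma1,Ma2,Bighin} and in one dimension~\cite{Englezos}. The three-dimensional proposals use at least two attractive channels, which are hard to obtain at a single magnetic field.

Ding, Wang, and Cui recently reduced this number to one~\cite{DWC}. They start from a binary droplet of components 1 and 2 and admix a component 3 by Rabi coupling it to 2. For a Na-Rb mixture they found numerically that $n_3/n_2$ reaches about $2\%$ at zero detuning, and about $10\%$ at the largest detuning considered, before the droplet unbinds. They left the dependence on $a_{12}$ for future work and suggested an extension to more components. In their scheme the droplet must exist before the field is applied, and the field weakens it. We ask whether the last attractive channel can be removed, and how large the added component can be.

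We find that no attractive channel is needed and that the composition of the coupled states is unrestricted. As in Ref.~\cite{DWC}, we call a channel attractive when its coupling constant is negative. The mechanism uses the dimer that accompanies a positive scattering length. When the field pushes this dimer into the continuum, the interaction between the dressed atoms and the other species passes through the droplet threshold.

Field-induced two-body resonances are well known~\cite{Zhang,Hanna,Petrov14}. The closest work is that of Bleu \textit{et al.}~\cite{Bleu}, who solved the scattering of a driven two-level atom on an undriven one and applied it to Fermi pairing. Droplets of two Rabi-coupled states with a negative scattering length were discussed in Refs.~\cite{Petrov14,Cappellaro,Lavoine}. Our contributions are the droplets with positive scattering lengths, their construction for any composition and coupling graph, the closed-form phase boundaries, and the exact many-body bounds.

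Section~\ref{model} defines the model, and Sec.~\ref{mf} locates the mean-field instability. Section~\ref{droplet} derives the droplet, applies it to Na-Rb, and solves the weakly bound case with $a_{12}<0$. Section~\ref{exact} proves the many-body bounds, and Sec.~\ref{summary} concludes.

\section{Model}\label{model}

We consider $M\ge3$ components in three dimensions ($\hbar=1$). Component 1 has mass $m_1$. Components $2,\dots,M$ are internal states of a driven species, labeled $d$, with mass $m_2$ and total density $n_d$. The Hamiltonian is
\begin{align}
H=\int d{\bf r}\Big[&-\sum_i\psi_i^\dagger\frac{\nabla^2}{2m_i}\psi_i+\sum_{i,j\ge2}h_{ij}\psi_i^\dagger\psi_j\nonumber\\
&+\frac12\sum_{i,j}g_{ij}\psi_i^\dagger\psi_j^\dagger\psi_j\psi_i\Big].\label{H}
\end{align}
The interactions are zero-range pseudopotentials, with $g_{ij}=2\pi a_{ij}/m_{ij}$ and reduced masses $m_{ij}$.

Let $p_j>0$, with $\sum_{j\ge2}p_j=1$, be the desired composition of species $d$, and set $\chi_j=\sqrt{p_j}$. We take any symmetric Rabi couplings $\Omega_{ij}\ge0$ whose graph is connected, for example a chain, and fix the detunings by
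\begin{equation}
h_{ij}=-\Omega_{ij}\ \ (i\ne j),\qquad h_{ii}=\sum_{j\ne i}\Omega_{ij}\frac{\chi_j}{\chi_i}.\label{h}
\end{equation}
Then $x^Thx=\sum_{i<j}\Omega_{ij}\chi_i\chi_j(x_i/\chi_i-x_j/\chi_j)^2$. Hence $h\ge0$, and $\chi$ is its only zero mode. Free atoms at rest have zero energy, so binding means negative energy.

We denote the gap of $h$ by $W$ and define
\begin{equation}
\kappa=\sqrt{2m_{12}W}.
\end{equation}
Scaling all $\Omega_{ij}$ together changes $W$ at fixed composition. For $M=3$ we write $p_3=f$. Up to a constant energy per atom, Eq.~(\ref{H}) is then the model of Ref.~\cite{DWC}, with
\begin{equation}
\Omega=W\sqrt{f(1-f)},\quad \delta\equiv\frac{h_{22}-h_{33}}2=W\Big(f-\frac12\Big).\label{Od}
\end{equation}

If the microscopic pair potentials were nonnegative everywhere, $h\ge0$ would imply $H\ge0$, and no static single-particle field could bind the gas. Positive scattering lengths, as they occur in alkali atoms, do not imply this.

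\section{Mean-field analysis}\label{mf}

\subsection{Bare couplings}

Suppose first that all scattering lengths within species $d$ equal $a_{dd}>0$. The binary collapse threshold $-\sqrt{g_{11}g_{dd}}$ corresponds to an interspecies scattering length $-a_c$, where
\begin{equation}
a_c=\frac{2\sqrt{m_1m_2}}{m_1+m_2}\sqrt{a_{11}a_{dd}}.\label{ac}
\end{equation}
Since $h\ge0$, the mean-field energy density is at least $\frac12\sum g_{ij}n_in_j$. This can be negative only if $\sum_{j\ge2}a_{1j}n_j/n_d<-a_c$. For $M=3$ and $a_{13}>0$, one therefore needs $a_{12}<-a_c$ and
\begin{equation}
\frac{n_3}{n_d}<f_c\equiv\frac{a_{12}+a_c}{a_{12}-a_{13}}.\label{fc}
\end{equation}
These restrictions hold to leading order in any expansion in the bare $g_{ij}$. Such an expansion assumes $\kappa|a_{ij}|\ll1$ as well as diluteness. We now drop the first assumption.

\subsection{Dressed couplings}

At zero energy, the reduced radial wave function of a 1 atom and a $d$ atom is the internal-state vector
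\begin{equation}
u(r)=(r-a_{1d})\chi+e^{-Kr}c,\qquad K=\sqrt{2m_{12}h},
\end{equation}
with $c\perp\chi$. The pseudopotential imposes $u(0)=-Au'(0)$, where $A={\rm diag}(a_{12},\dots,a_{1M})$. For $v=-u(0)$ we have $a_{1d}=\chi^Tv$ and $u'(0)=\chi+Kv$. Thus $v=A(\chi+Kv)$, and
\begin{equation}
a_{1d}=\chi^T(1-AK)^{-1}A\chi.\label{a1d}
\end{equation}

The same calculation for two $d$ atoms gives
\begin{equation}
a_{dd}=X^T(A_2^{-1}-K_2)^{-1}X.\label{add}
\end{equation}
Here $X=\chi\otimes\chi$, $K_2^2=m_2(h\otimes1+1\otimes h)$, and $A_2$ is diagonal with entry $a_{ij}$ on $|ij\rangle$. Let these entries lie in $[a_-,a_+]$, with $a_->0$. If $a_-=a_+$, then $K_2X=0$ shows that $a_{dd}$ equals this common value for all $W$. If instead $a_+\|K_2\|<1$, we can invert
$0<a_+^{-1}-K_2\le A_2^{-1}-K_2\le a_-^{-1}-K_2$.
In both cases
\begin{equation}
a_-\le a_{dd}\le a_+.\label{addbound}
\end{equation}
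We assume that one of these cases applies in the range of $W$ used. From now on, $a_c$ is evaluated with Eq.~(\ref{add}), and the distance from collapse is
\begin{equation}
\epsilon=-\frac{g_{1d}}{\sqrt{g_{11}g_{dd}}}-1=-\frac{a_{1d}}{a_c}-1.
\end{equation}

Now let all $a_{1j}$ be positive and not all equal. With $S=A^{1/2}(h/W)^{1/2}A^{1/2}\ge0$ and $\zeta=A^{1/2}\chi$, Eq.~(\ref{a1d}) becomes
\begin{equation}
a_{1d}=\zeta^T(1-\kappa S)^{-1}\zeta=b_0+\sum_{l\ge1}\frac{b_l}{1-\kappa\sigma_l}.\label{poles}
\end{equation}
The $\sigma_l$ are the distinct positive eigenvalues of $S$, and the $b_l\ge0$ are the squared projections of $\zeta$ on the eigenspaces. None of them depends on $\kappa$. The kernel of $S$ is spanned by $A^{-1/2}\chi$, so $b_0=(\sum_jp_j/a_{1j})^{-1}$. The total weight is $|\zeta|^2$, which gives the sum rule
\begin{equation}
\sum_{l\ge1}b_l=\sum_jp_ja_{1j}-\Big(\sum_j\frac{p_j}{a_{1j}}\Big)^{-1}>0.\label{sumrule}
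\end{equation}
The inequality is that between the arithmetic and harmonic means.

At least one pole is therefore present. Above it, $a_{1d}$ increases continuously from $-\infty$ to positive values: it tends either to $+\infty$ at the next pole or to $b_0$ as $\kappa\to\infty$. By Eq.~(\ref{addbound}), $\epsilon$ takes every value in $(-1,\infty)$ on this interval. \emph{Thus a mixture with only positive scattering lengths can be tuned through the collapse threshold for every $M$, every connected coupling graph, and every composition.}

The poles have a simple meaning. A dimer of energy $-q^2/2m_{12}$ exists when $A^{-1}-\sqrt{K^2+q^2}$ is singular. The eigenvalues of this matrix decrease to $-\infty$ with $q$, so the number of dimers is the number of positive eigenvalues of $A^{-1}-K$. At each pole a dimer leaves the spectrum, and the threshold $\epsilon=0$ lies on the side where it is absent.

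\subsection{Threshold for three components}

For $M=3$ we have $K=\kappa(1-\chi\chi^T)$, and Eq.~(\ref{a1d}) reduces to the result of Ref.~\cite{Bleu},
\begin{equation}
a_{1d}=\frac{\bar a-\kappa a_{12}a_{13}}{1-\kappa\tilde a}
=\bar a+\frac{\kappa f(1-f)(a_{12}-a_{13})^2}{1-\kappa\tilde a},\label{a3}
\end{equation}
where $\bar a=(1-f)a_{12}+fa_{13}$ and $\tilde a=fa_{12}+(1-f)a_{13}$. The condition $a_{1d}=-a_c$ reads
\[
(a_{12}+a_c)(1-\kappa a_{13})=f(a_{12}-a_{13})(1+\kappa a_c).
\]
The threshold is therefore
\begin{equation}
f_*=\frac{a_{12}+a_c}{a_{12}-a_{13}}\;\frac{1-\kappa a_{13}}{1+\kappa a_c}.\label{fstar}
\end{equation}

Take $0<\kappa a_{13}<1$. For $a_{12}<-a_c$, the threshold lies below the bound (\ref{fc}) and approaches it as $W\to0$. It continues smoothly through $1/a_{12}=0$, and it remains in $(0,1)$ for all $a_{12}>1/\kappa$. On both sides, $\epsilon$ is small and positive just below $f_*$.

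For $a_{12}>0$ and $f\to1$, the pole and the zero of Eq.~(\ref{a3}) both approach $\kappa=1/a_{12}$. There $a_{dd}\to a_{33}$, unless $A_2^{-1}-K_2$ happens to be singular. For $f$ close to one, the crossing thus occurs for generic positive scattering lengths, without the assumption made after Eq.~(\ref{addbound}).

We can check Eq.~(\ref{a3}) against Bogoliubov theory with bare couplings. There the condensate creates a 1 atom and an upper dressed atom with amplitude $g_\perp\sqrt{n_1n_d}$, where $g_\perp=\sqrt{f(1-f)}(g_{13}-g_{12})$. At low density this shifts $g_{1d}$ by
\[
g_\perp^2\int\frac{d^3k}{(2\pi)^3}\Big(\frac{2m_{12}}{k^2}-\frac{2m_{12}}{k^2+\kappa^2}\Big)=\frac{m_{12}\kappa g_\perp^2}{2\pi}.
\]
This is the term linear in $\kappa$ in Eq.~(\ref{a3}), and it is the analog of the $\sqrt\Omega$ term of Ref.~\cite{Lavoine}. The LHY energy of Ref.~\cite{DWC} contains this repulsive shift, but not the denominator that reverses its sign.

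\section{Multicomponent quantum droplet}\label{droplet}

\subsection{Formation and stability}

We fix a threshold point and take $0<\epsilon\ll1$. At low density the upper dressed states are excited only virtually, over distances of order $1/\kappa$. Eliminating them leaves two boson fields with short-range interactions. Their masses are unchanged, and their two-body vertices are fixed by Eqs.~(\ref{a1d}) and (\ref{add}).

We use the standard low-density expansion for such fields~\cite{Braaten}. It assumes that the amplitudes for three or more atoms are finite at threshold, which excludes accidental few-body resonances. Up to logarithms, a diagram with $\mathcal L$ loops contributes to the energy density at order $n^\nu$, with
\[
\nu=2+\mathcal L/2+\sum_v(k_v-2+d_v/2).
\]
Here vertex $v$ involves $k_v$ atoms and $d_v$ gradients. Only the mean-field term and the one-loop term built from the two-body couplings have $\nu<3$. Evaluating the latter at the collapse point, as in Ref.~\cite{Petrov}, gives
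\begin{align}
\mathcal E={}&\tfrac12(\sqrt{g_{11}}n_1-\sqrt{g_{dd}}n_d)^2-\epsilon\sqrt{g_{11}g_{dd}}\,n_1n_d\nonumber\\
&+\frac{8m_1^{3/2}}{15\pi^2}(g_{11}n_1)^{5/2}F\Big(\frac{g_{dd}n_d}{g_{11}n_1}\Big)\nonumber\\
&+O(\epsilon n^{5/2})+O(n^3\ln n).\label{EOS}
\end{align}
The positive function $F(x)$ is the binary LHY function of Eq.~(5) of Ref.~\cite{Petrov}, with arguments $(m_2/m_1,1,x)$.

The minimization parallels the binary case. We write
\[
\sqrt{g_{11}}n_1=\rho(1+\sqrt\epsilon\,t),\qquad \sqrt{g_{dd}}n_d=\rho(1-\sqrt\epsilon\,t).
\]
Let $\gamma\rho^{5/2}$ be the LHY term at $t=0$, and set $\rho=\rho_0s^2$ with $\rho_0=(2\epsilon/3\gamma)^2$. The retained terms in Eq.~(\ref{EOS}) are of order $\epsilon^5$, and the errors are $O(\epsilon^6\ln\epsilon)$. Uniformly near $(s,t)=(1,0)$,
\begin{equation}
\frac{\mathcal E}{n_1+n_d}=\frac{\epsilon\rho_0\left[(2t^2-1)s^2+\frac23s^3+o(1)\right]}{g_{11}^{-1/2}+g_{dd}^{-1/2}}.\label{scaled}
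\end{equation}
The limiting bracket has a strict minimum $-1/3$ at $(1,0)$. For small $\epsilon$, the energy per atom therefore has a negative local minimum $\mu$ nearby.

At this point $\mathcal E-\mu(n_1+n_d)$ has a local minimum equal to zero. Hence the pressure vanishes, $\mu_1=\mu_d=\mu<0$, and the state is stable against small changes of either density. These include the conditions for a stable droplet used in Ref.~\cite{DWC}. To leading order,
\begin{equation}
n_1=\frac{25\pi}{1024}\frac{\epsilon^2}{a_{11}^3F^2(\sqrt{g_{dd}/g_{11}})},\qquad \frac{n_d}{n_1}=\sqrt{\frac{g_{11}}{g_{dd}}}.\label{dens}
\end{equation}

The bare populations follow from the Hellmann-Feynman theorem, $n_j=\partial\mathcal E/\partial h_{jj}$. The shift of the lowest eigenvalue of $h$ contributes $p_jn_d$, and the shifts of the dressed couplings contribute $O(n^2)$. Thus
\begin{equation}
n_j/n_d=p_j+O(\epsilon^2).\label{comp}
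\end{equation}
Together with Eq.~(\ref{sumrule}), this is our main result: \emph{the mixture with positive scattering lengths has a locally stable droplet of the prescribed composition.} Without the field, its dilute atomic phase has positive pressure at every composition.

To the same order, a finite droplet obeys the scalar equation of Ref.~\cite{Petrov} with the dressed couplings. All $M$ components then share one density profile.

\subsection{Na-Rb mixture}

We use the states and scattering lengths of Ref.~\cite{DWC}: $a_{11}=60.1a_0$, $a_{13}=89.7a_0$, and Rb lengths between $100.1a_0$ and $100.9a_0$, where $a_0$ is the Bohr radius. Here $\|K_2\|=2.19\kappa$, so Eq.~(\ref{addbound}) holds for $\kappa a_0<4.5\times10^{-3}$. It gives $a_c=63.2a_0$ to within $0.3\%$. The value $\kappa a_0=10^{-3}$ corresponds to $W/2\pi=99.3$~kHz.

We vary $a_{12}$ with the resonance at $B_0=347.648$~G, using $a_{12}=76.33a_0[1-4.259\,{\rm G}/(B-B_0)]$ and the parameters of Ref.~\cite{Guo2}. The other lengths are held fixed over this 2~G interval. Table~\ref{tab} lists the thresholds.

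\begin{table}[t]
\caption{Na-Rb droplet thresholds from Eqs.~(\ref{fstar}) and (\ref{Od}). Frequencies are in kHz. The first four rows have $\kappa a_0=2\times10^{-3}$, and the last has $\kappa a_0=10^{-3}$. In the last three rows all six scattering lengths are positive.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{rccrrr}
$a_{12}/a_0$&$B$ (G)&$f_*$&$n_3/n_2$&$\Omega/2\pi$&$\delta/2\pi$\\ \hline
$-123.2$&349.28&0.205&0.26&160&$-117$\\
$-500$&348.21&0.540&1.2&198&16\\
$+1000$&347.30&0.851&5.7&141&139\\
$+2000$&347.48&0.787&3.7&163&114\\
$+2000$&347.48&0.925&12&26&42
\end{tabular}
\end{ruledtabular}
\end{table}

The first row uses the magnetic field of Ref.~\cite{DWC}. At this field the dilute droplet already has $n_3/n_2=0.26$, and the bound (\ref{fc}) is $n_3/n_2<0.39$. On the positive side of the resonance, component 3 is the majority Rb state. The listed values of $W/2\pi$ lie below $0.6$~MHz, the binding energy up to which the zero-range formula describes the measured Na-Rb dimer~\cite{Guo2}. The van der Waals length is $55a_0$, so range corrections of order $10\%$ to the listed fields should be expected.

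We can also estimate how small $\epsilon$ must be. The fraction of Rb atoms in the upper dressed state is
\[
Z=\frac1{n_d}\frac{\partial\mathcal E}{\partial W}\simeq\frac{2\pi n_1}{\kappa}\frac{\partial a_{1d}}{\partial\kappa}.
\]
For the third row, $Z=0.9\%$ at $n_1=10^{14}\,{\rm cm}^{-3}$. The interpolation for $F$ in Ref.~\cite{Minardi} gives $n_1\sim3\times10^{16}\epsilon^2\,{\rm cm}^{-3}$. If a third atom scatters on a virtual pair with a length of order $1/\kappa$, the relative three-body correction is $Z/(\kappa a_c\epsilon)\sim20\epsilon$. This is only a dimensional estimate. It suggests that Eq.~(\ref{dens}) is quantitative for $\epsilon\lesssim10^{-2}$.

\subsection{Ground state with one attractive channel}

For $a_{12}<-a_c$ and small $W$, the dilute droplet competes with a denser one made mostly of components 1 and 2. We can decide this competition when $\epsilon_0=-a_{12}/a_c-1$ is small. We take $M=3$, $a_{13}>0$, and equal lengths within species $d$. Let $n_1^{(0)}$ be the binary density, Eq.~(\ref{dens}) with $\epsilon=\epsilon_0$. We let $\epsilon_0\to0$ at fixed
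\begin{equation}
\phi=\frac f{f_c},\qquad w=\frac{W}{(g_{13}-g_{12})n_1^{(0)}}.
\end{equation}
Then $f=O(\epsilon_0)$, $\delta\simeq-W/2$, and $\kappa|a_{ij}|\to0$. Bogoliubov theory with bare couplings applies, but the internal state now responds to the density.

A $d$ atom occupies the lowest eigenstate of $h+n_1{\rm diag}(g_{12},g_{13})$. With $y=(g_{13}-g_{12})n_1$, its eigenvalue exceeds $g_{12}n_1$ by
\[
\frac{W+y}2-\sqrt{\frac{(W+y)^2}4-fWy}=\frac{fWy}{W+y}[1+O(f)].
\]
Its weight in state 3 is $fW^2/(W+y)^2$ to the same accuracy. The saturation of this repulsion is analogous to the three-body attraction of Ref.~\cite{Hammond}. As $f\to0$, component 3 decouples from the Bogoliubov Hamiltonian, and the LHY term tends to its binary value.

We use $f_c(g_{13}-g_{12})=\epsilon_0\sqrt{g_{11}g_{dd}}$ and the scaling of Eq.~(\ref{scaled}) with $\epsilon_0$. The bracket becomes $2t^2s^2+e(s)$, so $t=0$, with
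\begin{equation}
e(s)=-s^2+\frac23s^3+\frac{\phi ws^2}{w+s^2},\qquad s^2=\frac{n_1}{n_1^{(0)}}.
\end{equation}
The condition $e'(s)=0$ gives
\begin{equation}
\phi=(1-s)\Big(1+\frac{s^2}w\Big)^2,\qquad \frac{n_3}{n_d}=f_c(1-s).\label{stat}
\end{equation}
The global minimizer decreases with $\phi$, because the coefficient of $\phi$ in $e$ increases with $s$. The fraction is therefore largest where the droplet unbinds. Now $e(s)<0$ is equivalent to
\begin{equation}
\phi<\Phi(s)\equiv1+\frac sw\Big(s-\frac23s^2-\frac23w\Big).
\end{equation}
The maximum of $s-\frac23s^2$ is $3/8$, which separates two regimes at $w=9/16$.

For $w<9/16$, the maximum of $\Phi$ exceeds one and lies at the larger root of $3s(1-s)=w$. The droplet unbinds there at finite density. For $w>9/16$, we have $\Phi(s)<1$ for all $s>0$. The droplet is then bound for $\phi<1$, and $s\to0$ as $\phi\to1$. Consequently, over all bound ground states at given $w$,
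\begin{equation}
\sup\frac{n_3}{n_d}=f_c\times\begin{cases}\frac12\big(1-\sqrt{1-4w/3}\big),&w<9/16,\\ 1,&w>9/16.\end{cases}\label{sup}
\end{equation}
The first line stays below $f_c/4$. The gain with detuning found in Ref.~\cite{DWC} thus ends, in this limit, in a fourfold jump to the bound (\ref{fc}). Their Na-Rb example has $\epsilon_0\approx0.95$, so the comparison is qualitative.

Along Eq.~(\ref{stat}), $e''$ has the sign of $5s^2-4s+w$. For $9/16<w<4/5$, the minimizer must go from $s=1$ to $s=0$ without entering the interval between the roots of this polynomial. It therefore jumps, and there is a first-order transition between a dense and a dilute liquid. This transition ends at the critical point $w=4/5$, $s=2/5$, $\phi=108/125$.

\section{Exact many-body bounds}\label{exact}

The droplets with positive scattering lengths were obtained above as local minima of a low-density expansion. We now show, without an expansion in the exact energy, that binding and composition can be properties of the many-body ground state.

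Take any $M\ge3$ and $h=W(1-\chi\chi^T)$. Atoms of the same species are hard spheres of diameter $R$, in all internal states. A 1 atom and a $d$ atom cannot approach closer than $r_0$. At that distance the wave function vanishes for $j\ge3$, and it obeys $u=-\lambda u'$ for $j=2$, with $\lambda>0$. In the energy, this condition is the surface term $-(r_0^{-1}+\lambda^{-1})\oint|\Psi|^2/2m_{12}$ for each unlike pair. All scattering lengths are positive: they equal $R$ within each species, while $a_{12}=r_0+\lambda$ and $a_{1j}=r_0$ for $j\ge3$.

We abbreviate $p=p_2$ and $a=a_{1d}$. Equation~(\ref{a1d}), applied in the coordinate $r-r_0$ with $A={\rm diag}(\lambda,0,\dots,0)$, gives
\begin{equation}
(1-p)\kappa=\frac1\lambda+\frac p{r_0-a}.\label{tune}
\end{equation}
We fix the masses, $r_0$, $\lambda$, $\chi$, and any $\epsilon>0$, and choose $\kappa$ so that $a=-(1+\epsilon)a_c$. Let $L=R/2-r_0$, and let $N_+$ count the $d$ atoms orthogonal to $\chi$.

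\emph{Theorem.} For all sufficiently large $R$ the following hold in free space.

(i) The system saturates:
\begin{equation}
H\ge\frac{\kappa}{m_{12}L}N_+-\frac{7\min(N_1,N_d)}{2m_{12}p^2L^2}.\label{lower}
\end{equation}
Every state with $\langle H\rangle\le0$ has the prescribed composition, in the sense that
\begin{equation}
\Big|\frac{\langle N_j\rangle}{N_d}-p_j\Big|\le\sqrt{\frac7{2p^2\kappa L}}.\label{lock}
\end{equation}

(ii) The system is self-bound. There is a $C_0>0$ such that the ground-state energy for $N_1=N_d=N$ is below $-C_0N$ for all large $N$.

(iii) There is no two-body bound state. Any bound cluster contains at least $C_1R/|a|$ atoms of the heavier species, where $C_1>0$ is a numerical constant.

The error in Eq.~(\ref{lock}) vanishes as $R\to\infty$. By Eq.~(\ref{ac}), the minimal size in (iii) grows without bound with the mass ratio.

\emph{Proof of (i).} We assign kinetic energy to close pairs, following Dyson's idea~\cite{Dyson,LY}. Let $r_0<\ell\le R/2$. Because of the hard cores, each atom has at most one unlike neighbor within $\ell$. To each such pair we assign its radial relative kinetic energy, the internal energy of its $d$ atom, and its surface term. No energy is counted twice.

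We fix all other coordinates and extend $\Psi$ by zero inside the like-atom cores. A ray with $r_0<r<\ell$ can meet the core of another unlike pair only where $\Psi$ already vanishes. We split $u=r\Psi$ into parts $u_\parallel$ and $u_\perp$, along and orthogonal to $\chi$. The assigned energy is $Q/2m_{12}$, where
\begin{equation}
Q=\int_{r_0}^\ell\!\big(|u'|^2+\kappa^2|u_\perp|^2\big)dr-\frac{|u(r_0)|^2}\lambda-\frac{|u(\ell)|^2}\ell.\label{Q}
\end{equation}
For any real function $q(r)$, expanding $\int|u'+qu|^2\ge0$ gives
\begin{equation}
\int|u'|^2\ge\int(q'-q^2)|u|^2-\big[q|u|^2\big]_{r_0}^\ell.\label{ric}
\end{equation}
We apply this to $u_\parallel$ and $u_\perp$ with functions $q_\parallel$ and $q_\perp$. At $r_0$ the $d$ atom is in state 2, so $|u_\parallel|^2=p|u|^2$ there. The terms at $r_0$ are thus nonnegative if
\begin{equation}
p\,q_\parallel(r_0)+(1-p)\,q_\perp(r_0)\ge1/\lambda.\label{inner}
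\end{equation}

Take $\ell=R/2$ and $\kappa L\ge3$. Let both functions be linear, with
\[
q_\parallel(r_0)=\frac2{pL},\quad q_\perp(r_0)=\kappa-\frac2L,\quad q_{\parallel,\perp}(\ell)=-\frac1\ell.
\]
Equation~(\ref{tune}) implies Eq.~(\ref{inner}), and the terms at $\ell$ cancel. Each function obeys $q^2-q'\le q(r_0)^2+q(r_0)/L+1/L^2$. This is at most $7/(pL)^2$ for $q_\parallel$, and at most $\kappa^2-2\kappa/L$ for $q_\perp$. Hence
\[
Q\ge\frac{2\kappa}L\int|u_\perp|^2-\frac7{p^2L^2}\int|u|^2.
\]
There are at most $\min(N_1,N_d)$ close pairs. An unpaired excited atom costs $W\ge\kappa/(m_{12}L)$. Summing proves Eq.~(\ref{lower}).

If $\langle H\rangle\le0$, it follows that $\langle N_+\rangle/N_d\le\eta\equiv7/(2p^2\kappa L)$. The one-atom internal density matrix then has weight at least $1-\eta$ on $\chi$. Its trace distance from $\chi\chi^T$ is at most $\sqrt\eta$, which proves Eq.~(\ref{lock}).

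\emph{Proof of (ii).} We use a spin-dependent Jastrow state~\cite{Jastrow} with a fixed cutoff $r_1>R$. For like atoms, let $J=(1-R/r)/(1-R/r_1)$ on $R<r<r_1$, with $J=0$ inside and $J=1$ outside. For unlike atoms, let
\[
\varphi(r)=\frac{1-a'/r}{1-a'/r_1}\,\chi+\frac{\sinh[\kappa(R/2-r)_+]}r\,c
\]
on $r_0<r<r_1$, with $\varphi=\chi$ outside. Here $(x)_+=\max(x,0)$ and $c\perp\chi$. The boundary condition fixes $c$, and it gives $a'$ through Eq.~(\ref{tune}) with $\kappa$ replaced by $\kappa\coth\kappa L$. This change is exponentially small in $R$, so $a'<-a_c$ for large $R$.

Integration by parts gives the pair energies
\[
G_{\alpha\alpha}=\frac{4\pi R}{m_\alpha(1-R/r_1)},\qquad G_{1d}=\frac{2\pi a'}{m_{12}(1-a'/r_1)},
\]
where $\alpha=1,d$ and $m_d=m_2$. We fix $r_1$ so large that $G_{1d}<-\sqrt{G_{11}G_{dd}}$.

Write $\varphi=J\hat\varphi$, with $J=|\varphi|\ge1$, and set $J=0$ inside $r_0$. The trial state is
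\[
\Psi=\prod_k\theta({\bf r}_k)\prod_{k<l}J_{kl}\ \bigotimes_{k\in d}\hat\varphi_k.
\]
The spinor $\hat\varphi_k$ is evaluated at the distance to the unique 1 atom within $R/2$, and it equals $\chi$ if there is none. The function $\theta$ equals one in a cube of volume $V$ and falls to zero in a layer of fixed width. This state has Bose symmetry and lies in the domain of the energy form. Since $\hat\varphi$ is real and normalized, spinor gradients have no cross terms with scalar gradients.

We average the energy over atom numbers with weights $z_1^{N_1}z_d^{N_d}\|\Psi\|^2/(N_1!N_d!)$, where $z_1,z_d=O(z)$. This defines a classical gas with pair weights $J^2$. A term involving $k$ specified atoms carries $k$ factors of $z$ and a factor $Y$. The latter is the gas average of the product of all $J^2$ linking those atoms to the rest.

The hard cores limit the number of atoms within $r_1$ of any point. For $k\le3$, the product is therefore bounded independently of $z$ and $V$. The case $k=1$ shows that the density is $O(z)$. The product differs from one only if another atom is within $r_1$, which has probability $O(z)$. Hence $Y=1+O(z)$ uniformly.

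Terms involving a single pair, including its spinor, gap, and surface energies, now integrate to $G_{\alpha\beta}$ at leading order. Cross terms between gradients of different $J$ involve three atoms within distance $r_1$ of one of them, and they are $O(z^3V)$. Terms containing $\nabla\theta$ are $O(V^{2/3})$. The averaged energy satisfies
\[
\frac{\overline E}V=\frac12\sum_{\alpha,\beta}G_{\alpha\beta}z_\alpha z_\beta+O(z^3)+O(V^{-1/3}).
\]
It is negative for $z_1/z_d=\sqrt{G_{dd}/G_{11}}$, small $z$, and then large $V$. Some sector of fixed atom numbers therefore contains a compactly supported state of negative energy. Distant copies of this state prove (ii), since leftover atoms can be spread out at arbitrarily small cost.

\emph{Proof of (iii).} For two unlike atoms we use Eq.~(\ref{ric}) with $\ell=\infty$, $q_\parallel=0$, and $q_\perp=\kappa$. This gives $Q\ge0$.

For larger clusters we take $\ell=R/4$ and
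\[
q_\parallel=-\frac1{r+2|a|},\qquad q_\perp=\kappa\tanh[\kappa(\ell/2-r)].
\]
The integrals in Eqs.~(\ref{Q}) and (\ref{ric}) then cancel. By Eq.~(\ref{tune}), Eq.~(\ref{inner}) holds for large $R$: replacing $|a|$ by $2|a|$ gains a term of order $1/R$, while $q_\perp(r_0)-\kappa$ is exponentially small. Also $q_\perp(\ell)\le-1/\ell$. We obtain $Q\ge-2|a|\,|\Psi(\ell)|^2$.

Fix all coordinates except that of one light atom. Its kinetic energy is still available in the region $D$ outside the balls of radius $\ell$ around the $N_h$ heavy atoms. The shells $\ell<r<2\ell$ are disjoint and lie in $D$. By the Poincar\'e inequality and Sobolev extension on each shell, $\Psi$ can be continued into the balls with $\int|\nabla\Psi|^2\le C\int_D|\nabla\Psi|^2$, where $C$ is a numerical constant.

The Cauchy-Schwarz inequality along outward rays gives $\ell\int d\hat{\bf r}\,|\Psi(\ell\hat{\bf r})|^2\le\int|\nabla\Psi|^2$ around each heavy atom. A light atom of mass $m\le2m_{12}$ therefore contributes at least
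\[
\Big(\frac1{2m}-\frac{CN_h|a|}{m_{12}\ell}\Big)\int_D|\nabla\Psi|^2.
\]
This is nonnegative for $N_h\le R/(16C|a|)$, which completes the proof.

\section{Summary and Outlook}\label{summary}

We have shown that a Rabi field can create a multicomponent droplet from a mixture with no negative scattering length. The sum rule (\ref{sumrule}) makes this possible for any number of coupled states and any composition, provided that their scattering lengths with the other species are not all equal and that $a_{dd}$ stays positive and finite. For three components, Eq.~(\ref{fstar}) gives the threshold across the Feshbach resonance. With one attractive channel and weak binding, Eq.~(\ref{sup}) gives the largest ground-state fraction of the third component.

The results have two levels of rigor. The zero-range results are asymptotic in $\epsilon$ or $\epsilon_0$ and rest on the usual dilute-gas expansion. For the Na-Rb parameters they establish local stability only. The theorem of Sec.~\ref{exact} concerns the exact ground-state energy, but for a model whose intraspecies scattering lengths greatly exceed the bare interspecies ones. It does not determine the density or prove that all atoms join a single droplet.

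We have not calculated lifetimes. Deeper molecules remain available, as in other alkali droplets, and the Na-Rb $(1,3)$ channel allows spin-exchange loss~\cite{Guo2}. At large $a_{12}$, the three-body energy and loss will also depend on the driven Efimov spectrum~\cite{Zulli}. Computing them along the curve (\ref{fstar}) is the next step toward an experiment.

\end{document}
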